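\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{quest*}{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\eps}{\varepsilon}

\title[The quasi-redirecting boundary of mapping class groups]{Spirals and the quasi-redirecting boundary of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quasi-redirecting boundary of Qing and Rafi is defined for mapping class groups and for right-angled Artin groups. For a mapping class group of complexity at least two, it consists of one maximal point together with the ending laminations whose subsurface coefficients grow subexponentially. We determine its topology and give an explicit complete metric on the complement of the maximal point. The same description, with the extension graph in place of the curve graph, holds for right-angled Artin groups with connected defining graph.
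\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Quasi-isometries of hyperbolic spaces extend to the Gromov boundary. Croke and Kleiner showed that the visual boundary of a CAT(0) space has no such invariance (\cite{CK}). One remedy is to keep only the directions that look hyperbolic. This leads to the Morse boundary (\cite{CS}, \cite{Cordes}), to its metrizable topology due to Cashen and Mackay (\cite{CM}), and to the sublinearly Morse boundaries (\cite{QRT}).

Qing and Rafi proposed a boundary that keeps all quasi-geodesic rays (\cite{QR}). They write $\alpha\preceq\beta$ if uniform quasi-geodesics can follow $\alpha$ for arbitrarily long and then switch to $\beta$. The resulting equivalence classes form a partially ordered set. Under three assumptions, recalled in section \ref{subsec:QR}, they give this set a quasi-isometry invariant topology and call it the \emph{quasi-redirecting boundary} $\partial X$. It contains every sublinearly Morse boundary as a subspace.

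Qing and Rafi ask whether the boundary of a Cayley graph is defined and compact. They compute it for the Croke--Kleiner group, and they expect a similar picture for irreducible right-angled Artin groups, mapping class groups and hierarchically hyperbolic groups. The assumptions have since been verified for right-angled Artin groups defined by trees, for right-angled Coxeter groups with planar nerve, and for groups hyperbolic relative to subgroups that satisfy them (\cite{NQ}). They also hold for groups of linear divergence and for $3$-manifold groups (\cite{Nguyen}). To our knowledge, the cases of mapping class groups and of general right-angled Artin groups have remained open. We settle both.

Let $S$ be a connected orientable surface of genus $g$ with $p$ punctures. If $3g-3+p\le1$, then $\Mod(S)$ is hyperbolic and is covered by \cite{QR}. Otherwise, let $\C$ be the curve graph, whose Gromov boundary is the space $\EL(S)$ of ending laminations. Fix a marking $\mathfrak m$ and a curve $c_0$. For $\lambda\in\EL(S)$, put
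\[ a_\lambda(n):=1+\sup\{d_U(\mathfrak m,\lambda) \mid U\subsetneq S,\ d_\C(c_0,\partial U)\le n\}, \]
where $d_U$ is the subsurface projection distance. Let $\EL_\sub(S)$ be the set of all $\lambda$ with $\frac1n\log a_\lambda(n)\to0$.

\begin{thm}\label{thm:MCG}
Suppose $3g-3+p\ge2$. Every Cayley graph $X$ of $\Mod(S)$ satisfies the assumptions of Qing and Rafi, and
\[ \partial X=\{\zeta\}\sqcup\EL_\sub(S). \]
The point $\zeta$ is the greatest element and all other points are minimal. The only neighbourhood of $\zeta$ is $\partial X$, so $\partial X$ is compact. The subspace $\EL_\sub(S)$ is open and Polish. A sequence $\lambda_k$ converges to $\lambda$ in this subspace if and only if it does so in $\EL(S)$ and $\sup_k\frac1n\log a_{\lambda_k}(n)\to0$ as $n\to\infty$.
\end{thm}

\begin{thm}\label{thm:RAAG}
Every right-angled Artin group satisfies the assumptions of Qing and Rafi. If its defining graph is connected and has an edge, then its boundary consists of a greatest element and the subexponential points of the boundary of the extension graph, with the order and topology described in Theorem \ref{thm:main}.
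\end{thm}

Both results follow from a general statement, Theorem \ref{thm:main}. It comes with a formula for a metric, which gives

\begin{cor}\label{cor:metric}
Let $G$ be a mapping class group as in Theorem \ref{thm:MCG}, or a right-angled Artin group whose defining graph is connected and has an edge. Then formula \eqref{eq:metric} metrizes every sublinearly Morse boundary of $G$. In particular, it metrizes the Cashen--Mackay topology on the Morse boundary.
\end{cor}

Our starting point is Incerti-Medici's comparison of topologies on the Morse boundary (\cite{IM}). He observed that geodesics crossing the same well-separated hyperplanes must come close to each other, while quasi-geodesics need not. In the Croke--Kleiner space, he built a uniform quasi-geodesic that visits the same flats as a given geodesic but stays far from it, by spending exponentially increasing times in successive flats. We call such a path a spiral. Spirals, and a threshold at subexponential excursions, also govern the computation for the Croke--Kleiner group in \cite{QR}. That group acts on a tree whose edges correspond to separating flats, and no such structure is available for mapping class groups.

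We use both halves of Incerti-Medici's observation. We run spirals along hierarchy paths, pushing them outwards with Dehn twists, and we let their growth rate be arbitrarily small. This shows that all rays that are logarithmically slow in $\C$ along some sequence of times are equivalent. We replace separated hyperplanes by an inequality in the spirit of the contraction estimates of \cite{Behrstock} and \cite{CS}. It shows that a ray which falls too far behind must keep growing exponentially, so spirals are the only way of avoiding a direction. We do not treat all hierarchically hyperbolic groups; see the question at the end.

Section \ref{sec:prelim} contains the definitions, a criterion for redirecting and the general theorem. We build spirals in section \ref{sec:spirals} and classify the remaining rays in section \ref{sec:fast}. Section \ref{sec:metric} deals with the topology. In section \ref{sec:examples}, we verify the hypotheses for the two families of groups.

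\section{Preliminaries}\label{sec:prelim}

\subsection{The quasi-redirecting boundary}\label{subsec:QR}

Throughout, $X$ is the Cayley graph of an infinite group $G$ with respect to a finite generating set, $o$ is the identity and $|x|:=d(o,x)$. For an integer $q\ge1$, a \emph{$q$-ray} is a $q$-Lipschitz path $\alpha:[0,\infty)\to X$ with $\alpha(0)=o$ and
\[ d(\alpha(s),\alpha(t))\ge |s-t|/q-q \qquad\text{for all } s,t. \]
A \emph{ray} is a $q$-ray for some $q$. In \cite{QR}, Lipschitz quasi-geodesics are indexed by pairs of constants. Each convention bounds the other, so the difference plays no role.

We say that $\alpha$ can be \emph{$q$-redirected to $\beta$ at radius $r$} if some $q$-ray agrees with $\alpha$ until $\alpha$ first reaches distance $r$ from $o$, and eventually agrees with $\beta$ up to a shift of time. We write $\alpha\preceq\beta$ if this holds for one $q$ and all $r$. By \cite{QR}, this is a preorder. Let $P(X)$ be the associated partially ordered set. The assumptions of Qing and Rafi are the following.

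\begin{enumerate}
\item[(0)] There is $q_0$ such that every point of $X$ lies on a $q_0$-ray.
\item[(1)] Every class $\mathbf a\in P(X)$ contains a $q_0$-ray $\alpha_{\mathbf a}$.
\item[(2)] For every $\mathbf a$ there is a function $f_{\mathbf a}$ such that every $q$-ray $\beta\preceq\alpha_{\mathbf a}$ can be $f_{\mathbf a}(q)$-redirected to $\alpha_{\mathbf a}$ at every radius.
\end{enumerate}

Assumption (0) holds in every infinite Cayley graph, for all large $q_0$ (\cite{QR}). Given (1) and (2), Qing and Rafi define a function $F_{\mathbf a}\ge f_{\mathbf a}$ and the sets
\begin{align*}
U(\mathbf a,r):=\{\mathbf b\in P(X)\mid{}&\text{for all $q$, every $q$-ray in $\mathbf b$ can be}\\
&\text{$F_{\mathbf a}(q)$-redirected to $\alpha_{\mathbf a}$ at radius $r$}\}.
\end{align*}
They prove that these sets form neighbourhood bases of a topology, and that the resulting space $\partial X$ is invariant under quasi-isometries. In particular, it does not depend on the choice of $\alpha_{\mathbf a}$ and $f_{\mathbf a}$. We will only use the inequality $F_{\mathbf a}\ge f_{\mathbf a}$.

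Call a path $\eta$, parametrized by arc length, \emph{$L$-escaping} if
\[ |\eta(u)|\ge(|\eta(0)|+u)/L\qquad\text{for all }u. \]
The concatenation of an $L$-escaping and an $L'$-escaping path is $LL'$-escaping. The next lemma, a relative of the surgery lemmas in \cite{QRT} and \cite{QR}, allows us to work with escaping paths in place of quasi-geodesics.

\begin{lem}\label{lem:straighten}
For all $q$ and $L\ge1$ there is $q'$ with the following property. Let $\alpha,\beta$ be $q$-rays, and suppose that an $L$-escaping path leads from a point $x$ of $\alpha$ with $|x|\ge q'$ to a point of $\beta$. Then $\alpha$ can be $q'$-redirected to $\beta$ at radius $|x|/q'$.
\end{lem}

\begin{proof}
Let the path run from $x=\alpha(T)$ to $\beta(T')$, and continue it along $\beta$ to an infinite path $\eta_0$. If $\eta_0(u)=\beta(s)$ lies on the continuation, then $s\ge(|x|+u)/(qL)$. Hence $\eta_0$ is $\Lambda$-escaping for $\Lambda:=2q^2L$, provided $|x|\ge2q^3L$.

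Let $d'$ be the path metric obtained by dividing lengths by $\Lambda$ on the image of $\eta_0$. Thus $d/\Lambda\le d'\le d$. Put $T_1:=\max(T',2q^2(T+1))$. Let $\eta$ be a $d'$-shortest path from $\alpha[0,T]$ to $\beta[T_1,\infty)$, parametrized by $d$-length, and let $\alpha(s_0)$ and $\beta(s_1)$ be its endpoints. Define $\gamma:=\alpha|_{[0,s_0]}*\eta*\beta|_{[s_1,\infty)}$.

Let $z=\eta_0(u)$ be the first point of $\eta$ in the image of $\eta_0$. The part of $\eta$ before $z$ is a $d'$-shortest path from $\alpha[0,T]$ to $z$, and its length is not reduced. Therefore
\[ (|x|+u)/\Lambda-|\alpha(s_0)|\le d(\alpha(s_0),z)\le d'(x,z)\le u/\Lambda. \]
So $|\alpha(s_0)|\ge|x|/\Lambda$, and $\gamma$ follows $\alpha$ up to this radius.

It remains to bound distances along $\gamma$ from below. Since $\eta$ is a $d'$-geodesic, $d(\eta(u),\eta(v))\ge|u-v|/\Lambda$. For $s\le s_0$, the distance $d(\alpha(s),\eta(u))$ is at least $u/\Lambda$ by minimality of $\eta$. It is also at least $(s_0-s)/q-q-u$. Together these bound $s_0-s+u$ linearly in terms of the distance. The same argument applies to a point of $\eta$ and a point of $\beta[s_1,\infty)$. Finally, for $s\le s_0$ and $t\ge s_1$ we have $d(\alpha(s),\beta(t))\ge t/q-q-qT\ge t/(2q)$. As $\eta$ has length at most $\Lambda q(T+t)$, the corresponding parameters of $\gamma$ differ by at most $(2+2q\Lambda)t$.
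\end{proof}

\subsection{Hyperbolic spaces}\label{subsec:hyp}

Let $G$ act coboundedly by isometries on a geodesic hyperbolic space $\C$. After rescaling $\C$, an orbit map extends to a $1$-Lipschitz map $\pi:X\to\C$. Gromov products are based at $\pi(o)$, and we omit $\pi$ inside them. We put $\|x\|:=d_\C(\pi(o),\pi(x))$. Extend the Gromov product to $\C\cup\partial\C$ by taking the infimum of the lower limits along converging sequences. It is then $1$-Lipschitz in each variable from $\C$, and we fix $\delta$ with
\[ (a|c)\ge\min\{(a|b),(b|c)\}-\delta\qquad\text{for all }a,b,c\in\C\cup\partial\C. \]
The triangle inequality gives
\begin{equation}\label{eq:monotone}
(c|w)\le(x|w)\ \text{ for } c\in[\pi(o),\pi(x)],\qquad (c|w)\ge(y|w)\ \text{ for } c\in[\pi(w),\pi(y)].
\end{equation}
By \cite[Proposition 5.16]{Vaisala}, there is $\kappa>0$ such that every chain $c_0,\dots,c_m$ in $\C$ with $m\ge1$ satisfies
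\begin{equation}\label{eq:chain}
e^{-\kappa(c_0|c_m)}\le2\sum_{i=1}^m e^{-\kappa(c_{i-1}|c_i)}.
\end{equation}
We fix a visual metric $\rho$ on $\partial\C$. It is separable, and it is complete by \cite[Proposition 6.2]{BS}.

For $\lambda\in\partial\C$ and real $n\ge0$, define
\[ \tau_\lambda(n):=\min\{|x|\mid x\in X,\ (x|\lambda)\ge n\}. \]
This function is non-decreasing and $\tau_\lambda(n)\ge n$. A set $\LL\subset\partial\C$ is \emph{uniformly subexponential} if $\sup_{\lambda\in\LL}\frac1n\log\tau_\lambda(n)\to0$. A point $\lambda$ is \emph{subexponential} if $\{\lambda\}$ has this property. We denote the set of subexponential points by $\partial_\sub\C$. It is $G$-invariant, since $\tau_{g\lambda}(n)\le\tau_\lambda(n+|g|)+|g|$.

A ray $\alpha$ is \emph{fast} if $\|\alpha(t)\|/\log t\to\infty$. It is \emph{fast to $\lambda$} if $(\alpha(t)|\lambda)/\log t\to\infty$.

\begin{lem}\label{lem:converge}
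Every fast ray is fast to a unique point $\lambda\in\partial\C$, and $\lambda$ is subexponential.
\end{lem}

\begin{proof}
Let $\alpha$ be a fast $q$-ray and $K\ge2/\kappa$. For large $j$ we have $(\alpha(j)|\alpha(j+1))\ge\|\alpha(j)\|-q\ge K\log j$. By \eqref{eq:chain}, there is a constant $c$ such that $(\alpha(k)|\alpha(l))\ge(K-1/\kappa)\log k-c$ for all large $k<l$. Since $K$ is arbitrary, $\pi\circ\alpha$ converges to a point $\lambda$ and $\alpha$ is fast to $\lambda$. For every $K$ and all large $n$, it follows that $\tau_\lambda(n)\le|\alpha(e^{n/K})|\le qe^{n/K}$.
\end{proof}

\subsection{Spiralling actions}\label{subsec:spiralling}

\begin{defn}\label{defn:spiralling}
The action of $G$ on $\C$ is \emph{spiralling} if there are a finite set $\Sigma\subset G$ and a constant $E\ge1$ with the following properties.
\begin{enumerate}
\item[(S1)] Every $s\in\Sigma$ has bounded orbits in $\C$ and satisfies $|s|\le E$. The set $\Sigma$ is the vertex set of a connected graph with at least one edge. Adjacent elements $s,t$ commute, and $|s^it^j|\ge(|i|+|j|)/E$ for all $i,j\in\mathbb Z$.
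\item[(S2)] Any $x,y\in G$ are joined by a path $\sigma$, parametrized by arc length and passing through vertices $x=x_0,\dots,x_n=y$, such that
\begin{enumerate}
\item[(a)] $d(\sigma(u),\sigma(v))\ge|u-v|/E-E$ for all $u,v$;
\item[(b)] $\pi(\sigma)$ lies in the $E$-neighbourhood of a geodesic $[\pi(x),\pi(y)]$;
\item[(c)] each $x_{i-1}^{-1}x_i$ commutes with some element of $\Sigma$;
\item[(d)] $i\le E\,(d_\C(\pi(x),\pi(x_i))+1)$ for all $i$.
\end{enumerate}
\item[(S3)] If $x,y,w\in G$ and $(y|w)\ge(x|w)+E$, then $|x|\le E\,(|w|+d(x,y))$.
\end{enumerate}
\end{defn}

These conditions do not depend on the generating set. After increasing $E$, we may assume that (S2a), (S2b) and (S3) hold for all points of $X$, not only for vertices. We write $a\lesssim b$ if $a\le cb$ for a constant $c$ that depends only on the data above.

\begin{thm}\label{thm:main}
Suppose that the action of $G$ on $\C$ is spiralling.
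\begin{enumerate}
\item The rays that are not fast form a single class $\zeta$. For each $\lambda\in\partial_\sub\C$, the rays that are fast to $\lambda$ form a single class, which contains a geodesic ray. Thus $P(X)=\{\zeta\}\sqcup\partial_\sub\C$. The class $\zeta$ is the greatest element and all other classes are minimal.
\item Assumptions (0), (1) and (2) hold, with a function $f_{\mathbf a}$ that does not depend on $\mathbf a$.
\item The only neighbourhood of $\zeta$ is $\partial X$, and $\partial_\sub\C$ is open. A sequence $\lambda_k$ converges to $\lambda$ in $\partial_\sub\C\subset\partial X$ if and only if $\lambda_k\to\lambda$ in $\partial\C$ and $\{\lambda_k\}$ is uniformly subexponential.
\item The topology on $\partial_\sub\C\subset\partial X$ is induced by the complete separable metric \eqref{eq:metric}.
\end{enumerate}
\end{thm}

In the next three sections, the action is assumed to be spiralling.

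\section{Constructing spirals}\label{sec:spirals}

Fix a geodesic from $o$ to each $s\in\Sigma$. Its translates join the points $xs^j$, $j\in\mathbb Z$, to a line, which we call the \emph{$s$-line through $x$}. Fix $s_*\in\Sigma$ and let $\omega$ be the positive half of the $s_*$-line through $o$. By (S1), $\omega$ is a $q_0$-ray for large $q_0$, and it is not fast.

\begin{prop}\label{prop:top}
For every $q$ there is $q'$ such that every $q$-ray can be $q'$-redirected to $\omega$ at every radius.
\end{prop}

\begin{prop}\label{prop:land}
For every $q$ and $\eps\in(0,1]$ there is $q'$ with the following property. Let $y$ be a vertex on a $q$-ray $\beta$, and let $o=x_0,\dots,x_n=y$ be as in (S2). If $\Phi:=\max_i|x_i|e^{-\eps i}$ is at least $q'$, then $\omega$ can be $q'$-redirected to $\beta$ at radius $\Phi/q'$.
\end{prop}

\begin{cor}\label{cor:slow}
Every ray that is not fast is equivalent to $\omega$.
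\end{cor}

The two propositions rely on the following version of the spiral from \cite{IM}.

\begin{lem}\label{lem:spiral}
For every $\eps\in(0,1]$ there is $L$ with the following property. Let $\Phi\ge1$, $R_i:=\Phi e^{\eps i}$ and $m_i:=\lceil10E^2R_i\rceil$. Let $x_0,\dots,x_n\in G$ satisfy (S2c) and $|x_i|\le R_i$. Then, for all $s,s'\in\Sigma$ and any choice of the two signs, there is an $L$-escaping path from $x_0s^{\pm m_0}$ to $x_n(s')^{\pm m_n}$.
\end{lem}

\begin{proof}
For adjacent $t,t'\in\Sigma$, a \emph{turn at $x$} is the path from $xt^a$ to $x(t')^b$ that follows a $t'$-line to $xt^a(t')^b$ and then a $t$-line. It has length at most $E(|a|+|b|)$. By (S1), its distance from $o$ is at least $\min(|a|,|b|)/E-|x|-E$. Any two elements of $\Sigma$ are joined by a walk with between $1$ and $|\Sigma|+1$ edges. So boundedly many turns lead from a power of one of them to a power of the other, with any prescribed signs.

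Put $s_0:=s$, and let $s_i\in\Sigma$ commute with $g_i:=x_{i-1}^{-1}x_i$. The $i$-th stage of our path starts at $x_{i-1}s_{i-1}^{\pm m_{i-1}}$. It first reaches $x_{i-1}s_i^{m_i}$ by turns at $x_{i-1}$, with exponents of absolute value $m_{i-1}$ or $m_i$. These turns have distance at least $10ER_{i-1}-R_{i-1}-E\ge R_i$ from $o$. It then follows a geodesic to
\[ x_{i-1}s_i^{m_i}g_i=x_is_i^{m_i}. \]
As $|g_i|\le2R_i$, this geodesic has distance at least $m_i/E-3R_i\ge R_i$ from $o$. We end the last stage with turns at $x_n$ that lead to $x_n(s')^{\pm m_n}$.

The $i$-th stage has length $\lesssim R_i$ and stays at distance at least $R_i$ from $o$. The starting point has distance $\lesssim R_0$ from $o$. Since $\sum_{j\le i}R_j\le R_i/(1-e^{-\eps})$, the path is $L$-escaping for some $L$ depending only on $\eps$.
\end{proof}

We also have to enter and leave a spiral.

\begin{lem}\label{lem:leave}
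Let $s\in\Sigma$ and $x\in G$ with $|x|\ge8E^3$. Then one half of the $s$-line through $x$ has distance at least $|x|/(8E^2)$ from $o$.
\end{lem}

\begin{proof}
Otherwise there are $a,b\ge0$ such that $|xs^a|$ and $|xs^{-b}|$ are less than $|x|/(4E^2)$. Then $a+b\le|x|/(2E)$ by (S1), so $|x|\le|xs^a|+Ea<|x|$. This is a contradiction.
\end{proof}

A segment of this half-line that has $x$ as an endpoint and has length $\lesssim|x|$ is uniformly escaping in both directions.

\begin{proof}[Proof of Proposition \ref{prop:top}]
Let $x$ be a vertex on the given ray, with $|x|\ge8E^3$. Apply (S2) to get $x=x_0,\dots,x_n=o$. By (S2a), $|x_i|\le\Phi:=2E|x|$ for all $i$. We use Lemma \ref{lem:spiral} with $\eps=1$, so that $m_0\lesssim|x|$. Leave $x$ along the half-line from Lemma \ref{lem:leave} until $xs_*^{\pm m_0}$, and follow the spiral to the point $s_*^{m_n}$ of $\omega$. This path is escaping with a constant independent of $x$. Since $|x|$ can be arbitrarily large, Lemma \ref{lem:straighten} finishes the proof.
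\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:land}]
Assume $\Phi\ge8E^3$, and let the maximum be attained at $j$. In the notation of Lemma \ref{lem:spiral}, we have $|x_i|\le R_i$ for all $i$ and $|x_j|=R_j$. In particular, $m_j\lesssim|x_j|$. Start at the point $s_*^{m_0}$ of $\omega$, which has distance at least $\Phi$ from $o$. Follow the spiral along $x_0,\dots,x_j$ to $x_js_*^{\pm m_j}$, with the sign given by Lemma \ref{lem:leave}. Descend along the half-line to $x_j$, and then follow $\sigma$ to $y$. The last piece is $2E$-escaping, by (S2a) and because $\sigma$ starts at $o$. The whole path is therefore escaping with a constant depending only on $\eps$, and Lemma \ref{lem:straighten} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slow}]
We have $\beta\preceq\omega$ for every ray $\beta$, by Proposition \ref{prop:top}. If $\beta$ is not fast, there are $K\ge1$ and vertices $y$ on $\beta$, arbitrarily far from $o$, with $\|y\|\le K\log|y|$. Take $\eps:=1/(2EK)$ in Proposition \ref{prop:land}. By (S2d), we have $\Phi\ge|y|e^{-\eps n}\ge e^{-1}|y|^{1/2}$. This is unbounded, so $\omega\preceq\beta$.
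\end{proof}

\section{Comparing fast rays}\label{sec:fast}

If $\alpha$ is fast to $\lambda$, let $t_\alpha(n)$ be the last time $t$ with $(\alpha(t)|\lambda)\le n$. By continuity, $(\alpha(t_\alpha(n))|\lambda)=n$. Moreover, $\frac1n\log t_\alpha(n)\to0$. The first result of this section says that this convergence is automatically uniform.

\begin{prop}\label{prop:uniform}
Let $\LL\subset\partial\C$ be uniformly subexponential, $q\ge1$ and $\eps>0$. There is $m$ such that $t_\alpha(n)<e^{\eps n}$ for all $n\ge m$ and all $q$-rays $\alpha$ that are fast to a point of $\LL$.
\end{prop}

\begin{cor}\label{cor:minimal}
If $\alpha$ is fast to $\lambda$ and $\beta\preceq\alpha$, then $\beta$ is fast to $\lambda$.
\end{cor}

\begin{prop}\label{prop:geodesic}
For every $\lambda\in\partial_\sub\C$, there is a geodesic ray $\gamma_\lambda$ that is fast to $\lambda$.
\end{prop}

\begin{prop}\label{prop:redirect}
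For every $q$ there is $q'$ with the following property. For every uniformly subexponential set $\LL$ and every $r>0$, there is $N$ such that a $q$-ray that is fast to $\mu\in\LL$ can be $q'$-redirected at radius $r$ to every $q$-ray containing a point $y$ with $(y|\mu)\ge N$.
\end{prop}

All of these rest on one estimate. Put $H:=E+2\delta$ and, for given $q$, put $M:=4Eq^2$.

\begin{lem}\label{lem:lag}
Let $\alpha$ be a $q$-ray or a geodesic segment starting at $o$. Suppose that $t<t'$ satisfy $(\alpha(t)|\lambda)=n$ and $(\alpha(t')|\lambda)=n+H$. If $t\ge M\tau_\lambda(n+H)$, then $t'\ge(1+1/M)\,t$.
\end{lem}

\begin{proof}
Put $x:=\alpha(t)$ and $y:=\alpha(t')$. Choose $w$ with $(w|\lambda)\ge n+H$ and $|w|=\tau_\lambda(n+H)$. Then $(y|w)\ge n+H-\delta$. On the other hand, $n\ge\min\{(x|w),(w|\lambda)\}-\delta$ forces $(x|w)\le n+\delta$. So (S3) applies and gives
\[ t/q-q\le E\tau_\lambda(n+H)+Eq(t'-t). \]
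Since $\tau_\lambda(n+H)\ge1$, both $q$ and $E\tau_\lambda(n+H)$ are at most $t/(4q)$. Hence $t'-t\ge t/(2Eq^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
We may assume $e^{\eps H}\le1+1/M$. Choose $m$ such that
\begin{equation}\label{eq:choiceofm}
M\tau_\lambda(n+H)\le e^{\eps n}\qquad\text{for all }n\ge m\text{ and }\lambda\in\LL.
\end{equation}
If $t_\alpha(n)\ge e^{\eps n}$ for some $n\ge m$, then Lemma \ref{lem:lag} gives $t_\alpha(n+H)\ge e^{\eps(n+H)}$. By induction, $t_\alpha(n+kH)\ge e^{\eps(n+kH)}$ for all $k$. This is impossible for a fast ray.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimal}]
There is $q$ such that every point of $\beta$ lies on a $q$-ray that eventually agrees with $\alpha$. These rays are fast to $\lambda$, and $\lambda$ is subexponential by Lemma \ref{lem:converge}. Given $\eps>0$, Proposition \ref{prop:uniform} provides $m$ such that every point $x$ of $\beta$ with $|x|\ge qe^{\eps n}$ and $n\ge m$ satisfies $(x|\lambda)>n$. As $\eps$ is arbitrary, $\beta$ is fast to $\lambda$.
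\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geodesic}]
Let $\alpha_k$ be a geodesic of length $\tau_\lambda(k)$ from $o$ to a point $y_k$ with $(y_k|\lambda)\ge k$. For $n\le k$, let $t_k(n)$ be the last time at which $(\alpha_k(t)|\lambda)\le n$. Take $q=1$, $\LL=\{\lambda\}$, and $\eps$ and $m$ as in the proof of Proposition \ref{prop:uniform}.

Suppose $t_k(n)\ge e^{\eps n}$ for some $n\in[m,k]$. By repeated use of Lemma \ref{lem:lag}, the same inequality holds for some $n\in(k-H,k]$ with $n\ge m$. But then $t_k(n)\le\tau_\lambda(k)\le\tau_\lambda(n+H)<e^{\eps n}$ by \eqref{eq:choiceofm}, a contradiction.

Let $\gamma_\lambda$ be the limit of a subsequence of the $\alpha_k$. We have shown that $(\gamma_\lambda(t)|\lambda)\ge n$ whenever $n\ge m$ and $t\ge e^{\eps n}$. Since $\eps$ can be arbitrarily small, $\gamma_\lambda$ is fast to $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:redirect}]
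Choose $\eps>0$ with $e^{3\eps H}<1+1/M$. Let $m\ge\max(q,E)$ satisfy \eqref{eq:choiceofm} and the conclusion of Proposition \ref{prop:uniform}. Let $\alpha$ be a $q$-ray that is fast to $\mu\in\LL$. Put $n_j:=m+jH$, $t_j:=t_\alpha(n_j)$ and $\tau_j:=\tau_\mu(n_j)$. All $t_j$ and $\tau_j$ lie between $1$ and $e^{\eps n_j}$.

We first find a time at which $\alpha$ has not fallen behind. Suppose that $t_j>2M\tau_{j-1}$ for all $1\le j\le J$. For each such $j$ there are two cases.

Case 1: $\tau_{j+1}>2\tau_{j-1}$.

Case 2: $\tau_{j+1}\le2\tau_{j-1}$. Then $t_j>M\tau_{j+1}$, and Lemma \ref{lem:lag} gives $t_{j+1}\ge(1+1/M)t_j$.

In both cases, the product $t_j\tau_j\tau_{j-1}$ grows by a factor of at least $1+1/M$ when $j$ increases by one. Thus $(1+1/M)^J\le e^{3\eps(m+(J+1)H)}$. This fails for some $J$ depending only on $q$ and $m$. With $N:=n_J$, we obtain $n\in[m+H,N]$ such that $t_\alpha(n)\le2M\tau_\mu(n-H)$. The point $x:=\alpha(t_\alpha(n))$ satisfies
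\[ (x|\mu)=n,\qquad m\le|x|\le2qM\tau_\mu(n-H). \]

Now let $(y|\mu)\ge N$, and let $\sigma$ be a path from $x$ to $y$ satisfying (S2a) and (S2b). We have $(x|y)\ge n-\delta$. By \eqref{eq:monotone}, every $c\in[\pi(x),\pi(y)]$ satisfies $(c|y)\ge n-\delta$, and hence $(c|\mu)\ge n-2\delta$. So $(\sigma(u)|\mu)\ge n-H$ for all $u$, and
\[ |\sigma(u)|\ge\tau_\mu(n-H)\ge|x|/(2qM). \]
We also have $|\sigma(u)|\ge u/E-E-|x|$. These two inequalities show that $\sigma$ is $L$-escaping for some $L$ depending only on $q$. Let $q'$ be the constant from Lemma \ref{lem:straighten}. It does not depend on $m$, so we may choose $m\ge q'\max(r,1)$ from the start. The lemma then completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
By Corollary \ref{cor:slow} and Proposition \ref{prop:top}, the rays that are not fast lie in the class $\zeta$ of $\omega$, which is the greatest element. By Lemma \ref{lem:converge}, every other ray is fast to some $\lambda\in\partial_\sub\C$. Proposition \ref{prop:geodesic} shows that every such $\lambda$ occurs. Any two rays that are fast to $\lambda$ are equivalent, by Proposition \ref{prop:redirect} with $\LL=\{\lambda\}$. By Corollary \ref{cor:minimal}, no other ray lies below them. This proves (1).

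For (2), we take $\omega$ and the $\gamma_\lambda$ as representatives. Let $f(q)$ be at least as large as the constants $q'$ in Propositions \ref{prop:top} and \ref{prop:redirect}. Then Assumption (2) holds with $f_{\mathbf a}=f$ for every class $\mathbf a$.
\end{proof}

\section{Defining a metric on the boundary}\label{sec:metric}

Increasing $f$, we may assume that every $q$-ray can be $f(q)$-redirected to every geodesic ray at radius $q$. Indeed, we can follow the ray up to radius $q$, which takes time at most $2q^2$, return to $o$, and follow the geodesic ray.

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Proposition \ref{prop:top} shows that $U(\zeta,r)=P(X)$ for all $r$. Let $\lambda\in\partial_\sub\C$. Since $\omega\not\preceq\gamma_\lambda$, we have $\zeta\notin U(\lambda,r)$ for large $r$. Hence $\partial_\sub\C$ is open.

Suppose that $\lambda_k\to\lambda$ in $\partial\C$ and that $\LL:=\{\lambda_k\}$ is uniformly subexponential. Fix $r$. For $q\ge r$, every $q$-ray can be $f(q)$-redirected to $\gamma_\lambda$ at radius $r$. For each of the finitely many $q<r$, Proposition \ref{prop:redirect} provides a number $N$. Let $N_0$ be the largest of them. Once $(\lambda_k|\lambda)>N_0+\delta$, the ray $\gamma_\lambda$ contains a point $y$ with $(y|\lambda_k)\ge N_0$. Thus $\lambda_k\in U(\lambda,r)$ for all large $k$.

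Conversely, suppose that $\lambda_k\to\lambda$ in $\partial X$. Assume for a contradiction that $\{\lambda_k\}$ is not uniformly subexponential. Each $\lambda_k$ is subexponential. So, after passing to a subsequence, there are $\eps\in(0,1]$ and $n_k\to\infty$ with $\tau_{\lambda_k}(n_k)\ge e^{\eps n_k}$.

Choose a vertex $y$ on $\gamma_{\lambda_k}$ with $(y|\lambda_k)\ge n_k+\delta$, and apply (S2) to $o$ and $y$. Let $i$ be the first index with $(x_i|\lambda_k)\ge n_k$. Then $|x_i|\ge e^{\eps n_k}$. By (S2b), $(x_{i-1}|y)\ge\|x_{i-1}\|-2E$. As $(x_{i-1}|\lambda_k)<n_k$, this forces $\|x_{i-1}\|\le n_k+2E+\delta$. By (S2d), we get $i\le2En_k$ for large $k$. Therefore
\[ |x_i|\,e^{-\eps i/(4E)}\ge e^{\eps n_k/2}. \]
By Proposition \ref{prop:land}, there are a fixed $q$ and $q$-rays in the classes $\lambda_k$ that agree with $\omega$ up to radii tending to infinity. For every $r$ and all large $k$, these rays can be $F_\lambda(q)$-redirected to $\gamma_\lambda$ at radius $r$. Hence $\omega\preceq\gamma_\lambda$, which is false. So $\LL:=\{\lambda_k\}\cup\{\lambda\}$ is uniformly subexponential.

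Finally, fix $n$ and put $q:=F_\lambda(1)$. By Proposition \ref{prop:uniform}, there is $T$ such that $(x|\mu)\ge n$ whenever $|x|\ge T$ and $x$ lies on a $q$-ray that is fast to $\mu\in\LL$. For large $k$ we have $\lambda_k\in U(\lambda,T)$. The point $\gamma_{\lambda_k}(T)$ then lies on a $q$-ray that is fast to $\lambda$, as well as on $\gamma_{\lambda_k}$. It follows that $(\lambda_k|\lambda)\ge n-\delta$. Thus $\lambda_k\to\lambda$ in $\partial\C$.
\end{proof}

To obtain a metric, we replace $\log\tau_\lambda(n)$ by a continuous function of $\lambda$. For each integer $n\ge1$, choose $r_n>0$ such that $\rho(\lambda,\mu)<2r_n$ implies $(\lambda|\mu)\ge n+\delta$. Define
\[ p_n(\lambda):=\sup_{\mu\in\partial\C}\ \max\Big\{0,\,1-\frac{\rho(\lambda,\mu)}{r_n}\Big\}\log\tau_\mu(n) \]
and, for $\lambda,\mu\in\partial_\sub\C$,
\begin{equation}\label{eq:metric}
D(\lambda,\mu):=\rho(\lambda,\mu)+\sup_{n\ge1}\frac{|p_n(\lambda)-p_n(\mu)|}{n}.
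\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (4)]
If $\rho(\lambda,\mu)<2r_n$, then $\tau_\mu(n)\le\tau_\lambda(n+\delta)$. Hence $p_n$ is locally Lipschitz on $\partial\C$, and
\[ \log\tau_\lambda(n)\le p_n(\lambda)\le\log\tau_\lambda(n+\delta). \]
So $\lambda$ is subexponential if and only if the sequence $p(\lambda):=(p_n(\lambda)/n)_n$ lies in the Banach space $c_0$ of null sequences. The map $\lambda\mapsto(\lambda,p(\lambda))$ embeds $(\partial_\sub\C,D)$ isometrically in $\partial\C\times c_0$. Its image is closed, because each $p_n$ is continuous. Thus $D$ is complete and separable.

A sequence in $c_0$ converges to an element of $c_0$ if and only if it converges in each coordinate and has uniformly small tails. By part (3), $D$ has the same convergent sequences as $\partial_\sub\C\subset\partial X$. Both topologies are first countable, so they agree.
\end{proof}

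\section{Mapping class groups and right-angled Artin groups}\label{sec:examples}

\subsection{Right-angled Artin groups}

Let $\Gamma$ be a finite connected graph with at least one edge and let $G=A_\Gamma$, with its standard generators. Let $\C$ be the Cayley graph of $G$ with respect to the union of the star subgroups $A_{\mathrm{st}(v)}$. Kim and Koberda showed that $\C$ is quasi-isometric to the extension graph, which is a quasi-tree (\cite{KK1}, \cite{KK2}).

\begin{prop}\label{prop:RAAG}
The action of $A_\Gamma$ on $\C$ is spiralling.
\end{prop}

\begin{proof}
Condition (S1) holds with $\Sigma$ the vertex set of $\Gamma$.

For (S2), write $x^{-1}y=g_1\cdots g_n$, where $n=d_\C(x,y)$ and each $g_i$ is a word in a star subgroup. A word in $A_\Gamma$ can be made geodesic by deleting pairs of letters, and this keeps each $g_i$ in its star subgroup. So we may assume that the product is a geodesic word (cf.\ \cite{KK2}). It defines a geodesic $\sigma$ in $X$. The points $x_i:=xg_1\cdots g_i$ form a geodesic in $\C$, and every vertex of $\sigma$ is within $\C$-distance $1$ of one of them. Each $g_i$ commutes with the centre of its star.

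For (S3), suppose $(y|w)\ge(x|w)+4$. By \eqref{eq:monotone}, geodesics $[o,x]$ and $[w,y]$ in $\C$ are at distance at least $4$. The vertices adjacent to a hyperplane of the universal cover of the Salvetti complex lie in one coset of a star subgroup. Consequently, no hyperplane crosses both the path $\sigma$ from $o$ to $x$ and the path $\sigma$ from $w$ to $y$. Every hyperplane that separates $o$ from $x$ must then separate $o$ from $w$, or $x$ from $y$. Counting hyperplanes gives $|x|\le|w|+d(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RAAG}]
If $\Gamma$ is connected and has an edge, apply Proposition \ref{prop:RAAG} and Theorem \ref{thm:main}. Any other right-angled Artin group is a free product of such groups and a free group, so it is hyperbolic relative to these factors. Nguyen and Qing proved that a group hyperbolic relative to subgroups satisfying the three assumptions satisfies them as well (\cite{NQ}).
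\end{proof}

\subsection{Mapping class groups}

Let $G=\Mod(S)$ with $3g-3+p\ge2$. Let $\C$ be the curve graph, rescaled as in section \ref{subsec:hyp}, with $\pi(x)=xc_0$. Rescaling does not change $\EL_\sub(S)$. The graph $\C$ is connected and hyperbolic (\cite{MM1}), and $\partial\C=\EL(S)$ (\cite{Klarreich}). The group $G$ acts properly and cocompactly on the marking graph. We write $d_U(x,y):=d_U(x\mathfrak m,y\mathfrak m)$ and use the following results of Masur and Minsky (\cite{MM2}).

\begin{enumerate}
\item[(M1)] There is $B$ such that $d_U(x,y)\le B$ whenever $U\subsetneq S$ and $\partial U$ has distance at least $B$ from a geodesic $[\pi(x),\pi(y)]$. The same holds for $y\in\EL(S)$, with a uniform quasi-geodesic ray in place of the geodesic (cf.\ \cite{Minsky}).
\item[(M2)] For every sufficiently large $K$, the distance $d(x,y)$ agrees, up to multiplicative and additive constants depending on $K$, with the sum of all $d_U(x,y)$, $U\subseteq S$, that are at least $K$.
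\item[(M3)] Any two markings are joined by a uniform quasi-geodesic $\mathfrak m_0,\dots,\mathfrak m_N$ in the marking graph, namely a resolution of a hierarchy. There are a geodesic $b_0,\dots,b_l$ in $\C$ and a non-decreasing surjection $j\mapsto i(j)$ such that $b_{i(j)}$ is a base curve of $\mathfrak m_j$. Moreover, $d_U(\mathfrak m_0,\mathfrak m_j)\lesssim d_U(\mathfrak m_0,\mathfrak m_N)+1$ for all $U$ and $j$.
\end{enumerate}

\begin{prop}\label{prop:MCG}
The action of $\Mod(S)$ on $\C$ is spiralling.
\end{prop}

\begin{proof}
Choose $R$ such that every marking is within distance $R$ of the orbit $G\mathfrak m$. Let $\mathcal A$ be the finite set of base curves of markings within distance $R$ of $\mathfrak m$. The group $G$ is generated by finitely many Dehn twists and half twists (\cite{FM}), and each of these fixes an essential curve. Enlarge $\mathcal A$ to a finite set of curves that contains these curves and spans a connected subgraph of $\C$. Let $\Sigma$ be the set of Dehn twists about them, two being adjacent if their curves are disjoint. Twists about two disjoint curves generate an undistorted copy of $\mathbb Z^2$ (\cite{FLM}), so (S1) holds. Each of our generators commutes with an element of $\Sigma$.

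For (S2), apply (M3) to $x\mathfrak m$ and $y\mathfrak m$. Choose $g_j\in G$ with $g_j\mathfrak m$ within distance $R$ of $\mathfrak m_j$, where $g_0=x$ and $g_N=y$. Joining consecutive $g_j$ by geodesics gives a path satisfying (a) and (b). Let $j$ and $k$ be the first and last index at which $i(\cdot)$ takes a given value $i$. The curves $c:=g_j^{-1}b_i$ and $c':=g_k^{-1}b_i$ lie in $\mathcal A$ and in the same $G$-orbit. So $c'=hc$ for some $h$ from a fixed finite subset of $G$. The element $g_j^{-1}g_kh$ fixes $c$, and hence commutes with the twist about $c$. From $g_kh$, we reach $g_{k+1}$ (or $y$, if $k=N$) by boundedly many generators.

We take $g_j$, $g_kh$ and these intermediate elements, for all values of $i$, as the distinguished vertices. We insert detours of bounded length so that the path visits them. Then (a) and (b) persist and (c) holds. Each $b_i$ contributes boundedly many vertices, all of which project close to $b_i$. This gives (d).

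For (S3), suppose $(y|w)\ge(x|w)+E$ with $E>2B+\delta$. By \eqref{eq:monotone}, geodesics $[\pi(o),\pi(x)]$ and $[\pi(w),\pi(y)]$ are at distance at least $E$. Taking $E$ larger if necessary, (M1) shows that every $U\subsetneq S$ satisfies $d_U(o,x)\le B$ or $d_U(w,y)\le B$. In both cases,
\begin{equation}\label{eq:domains}
d_U(o,x)\le d_U(o,w)+d_U(x,y)+B'
\end{equation}
for a uniform constant $B'$. Hyperbolicity gives $(x|y)\le(x|w)+\delta\le\|w\|+\delta$. Since $(x|y)\ge\|x\|-d_\C(\pi(x),\pi(y))$, inequality \eqref{eq:domains} also holds for $U=S$, after increasing $B'$.

If $d_U(o,x)\ge2K+B'$, then the larger of $d_U(o,w)$ and $d_U(x,y)$ is at least $K$ and is $\gtrsim d_U(o,x)$. Applying (M2) with the thresholds $2K+B'$ and $K$ gives $|x|\lesssim|w|+d(x,y)+1$. As $d(x,y)\ge1$, this is (S3).
\end{proof}

It remains to express $\tau_\lambda$ through subsurface coefficients.

\begin{prop}\label{prop:coefficients}
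There are constants $c$ and $k$ such that, for all $\lambda\in\EL(S)$ and $n\ge c$,
\[ a_\lambda(n-c)\lesssim\tau_\lambda(n)\lesssim n\,a_\lambda(n+c)^k. \]
\end{prop}

\begin{proof}
Let $(x|\lambda)\ge n$. A uniform quasi-geodesic from $\pi(x)$ to $\lambda$ stays at distance at least $n-O(1)$ from $c_0$. If $d_\C(c_0,\partial U)\le n-c$ and $c$ is large, then (M1) gives $d_U(x,\lambda)\le B$. Hence $d_U(o,\lambda)\lesssim|x|$, which proves the first inequality.

For the second, we use a standard consequence of \cite{MM2} (cf.\ \cite{QRT}). If $A\ge1$ and $d_U(o,x)\le A$ for all $U\subsetneq S$, then
\begin{equation}\label{eq:polynomial}
|x|\lesssim(\|x\|+1)A^k,
\end{equation}
where $k$ depends only on $S$. Indeed, in a hierarchy from $\mathfrak m$ to $x\mathfrak m$, every geodesic other than the main one has length $\lesssim A$. A geodesic of length $\ell$ has $\lesssim\ell+1$ geodesics directly subordinate to it, and chains of subordinate geodesics have bounded length. So the total length of the hierarchy is $\lesssim(\|x\|+1)A^k$, and this bounds $|x|$.

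Choose $y\in G$ with $(y|\lambda)$ so large that $d_U(y,\lambda)\le B$ whenever $d_\C(c_0,\partial U)\le n+c$. Let $x$ be the first vertex with $(x|\lambda)\ge n$ on the path from $o$ to $y$ constructed in Proposition \ref{prop:MCG}. By (S2b), $\|x\|\le n+O(1)$. If $d_\C(c_0,\partial U)>n+c$ and $c$ is large, then $d_U(o,x)\le B$ by (M1). For all other $U\subsetneq S$, (M3) gives $d_U(o,x)\lesssim d_U(o,y)+1\lesssim a_\lambda(n+c)$. Since $\tau_\lambda(n)\le|x|$, the claim follows from \eqref{eq:polynomial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MCG}]
By Proposition \ref{prop:coefficients}, a set $\LL$ is uniformly subexponential if and only if $\sup_{\lambda\in\LL}\frac1n\log a_\lambda(n)\to0$. In particular, $\partial_\sub\C=\EL_\sub(S)$. Now apply Proposition \ref{prop:MCG} and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:metric}]
Qing and Rafi show that, under their assumptions, every sublinearly Morse boundary is a subspace of $\partial X$. They also show that any two rays in the class of a sublinearly Morse ray fellow-travel sublinearly (\cite{QR}). The class $\zeta$ contains both halves of the $s_*$-line through $o$, so it is not sublinearly Morse. Theorem \ref{thm:main} (4) therefore applies. For a constant sublinear function, the topology is that of Cashen and Mackay (\cite{He}).
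\end{proof}

The uniformity condition in Theorem \ref{thm:MCG} cannot be dropped. This is the analogue for mapping class groups of the difference between the two topologies compared in \cite{IM}.

\begin{exam}
Let $\varphi$ be pseudo-Anosov with attracting lamination $\lambda$. Then $a_\lambda$ is bounded. Let $T$ be the Dehn twist about $c_0$, and put $\lambda_k:=\varphi^kT^{2^k}\lambda$. Each $\lambda_k$ is a translate of $\lambda$, so it is subexponential. The annulus $U_k$ around $\varphi^kc_0$ satisfies $d_{U_k}(o,\lambda_k)\ge2^k-O(1)$ and $d_\C(c_0,\partial U_k)\lesssim k$. By (M1), rays from $c_0$ to $\lambda_k$ pass close to $\varphi^kc_0$. Hence $\lambda_k\to\lambda$ in $\EL(S)$. However, $\{\lambda_k\}$ is not uniformly subexponential, so $\lambda_k$ does not converge to $\lambda$ in $\partial X$.
\end{exam}

Section \ref{sec:fast} used only (S2a), (S2b) and (S3), which we derived from tools that hierarchically hyperbolic groups also possess. The spirals need more, namely that one can pass between any two product regions through a chain of flats. Without this, the rays that are not fast can fall into many classes, and our argument does not describe them. This leaves the following

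\begin{quest*}
Does every hierarchically hyperbolic group, or at least every right-angled Coxeter group, satisfy the assumptions of Qing and Rafi?
\end{quest*}

\end{document}
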